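\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sys}{\{E_{mb}T_{na}g\}_{m,n\in\Z}}
\newcommand{\Ao}{A_{\rm opt}}
\newcommand{\Bo}{B_{\rm opt}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1:} }
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1.} }
\newcommand{\qed}{\ {\bf Q.E.D.}\par\medskip}

\title{Exact row sum criteria for Weyl-Heisenberg frames for subspaces of $L^2(\R)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Weyl-Heisenberg system $\sys$ has a frame operator determined by the functions
$H_k(x)=\sum_n g(x-na)\overline{g(x-na-k/b)}$. Casazza and Christensen proved that a row sum
estimate for the $H_k$ makes the system a frame for the functions vanishing on the zero set of
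$H_0$. We show that it is enough to have such an estimate for some power of the associated matrix,
and that the power may depend on the point $x$. The resulting condition covers every window that
any criterion based on the moduli $|H_k|$ can cover. It is also necessary, and gives the optimal
frame bounds, if $ab$ is rational and $\sum_k|H_k|<\infty$ a.e. The same is true for all $a,b$ if
the tails $t_N=\|\sum_{|k|>N}|H_k|\,\|_\infty$ satisfy
$$\sum_{N\ge2}\frac{\log^+(1/t_N)}{N\log^2N}=\infty .$$
For every irrational $ab<1$ this condition on the tails is best possible. It is also the exact
threshold for the CC-condition to pass to the canonical dual window, which answers a question of
Casazza. A damped version of the row sums gives the optimal bounds with no assumption on the tails.
\end{abstract}

\section{Preliminaries and notation.}

A countable family $\{g_i\}$ in a Hilbert space $V$ is a {\it frame} for $V$, with {\it bounds}
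$0<A\le B<\infty$, when $A\|f\|^2\le\sum_i|\langle f,g_i\rangle|^2\le B\|f\|^2$ for all $f\in V$.
It is a {\it Bessel sequence} when the upper estimate holds. In that case the {\it frame operator}
$Sf=\sum_i\langle f,g_i\rangle g_i$ is bounded.

Throughout, $a,b>0$ and $0\ne g\in L^2(\R)$. We write $T_af(x)=f(x-a)$ and
$E_bf(x)=e^{2\pi ibx}f(x)$, and we put
$$H_k(x)=H^g_k(x)=\sum_{n\in\Z}g(x-na)\overline{g(x-na-k/b)},\qquad G=H_0,\qquad U=\{x:G(x)\ne0\}.$$
Note that $H_k(x)=0$ unless both $x$ and $x-k/b$ lie in $U$. The system $\sys$ is contained in
$L^2(U)$. Let $\Ao$ and $\Bo$ be the infimum and the supremum of
$\sum_{m,n}|\langle f,E_{mb}T_{na}g\rangle|^2$ over the unit vectors $f\in L^2(U)$.

Improving on Daubechies \cite{D} and on Heil and Walnut \cite{HW}, Casazza and Christensen proved
the following result \cite[Theorem 2.1]{CC}.

\head{Theorem 1.1}{\it If
\begin{align}
A&:=\einf_{x\in U}\Big[G(x)-\sum_{k\ne0}|H_k(x)|\Big]>0,\label{dom}\\
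B&:=\esup_{x\in\R}\sum_{k\in\Z}|H_k(x)|<\infty,\label{cc}
\end{align}
then $\sys$ is a frame for $L^2(U)$ with bounds $A/b$, $B/b$.}\par\medskip

Condition (\ref{cc}) is known as the {\it CC-condition}. Both conditions concern the rows of a
matrix, and we need some notation for such matrices. To a family $P=(P_k)_{k\in\Z}$ of measurable
$a$-periodic functions we associate
$$P(x)=\big(P_{l-j}(x-j/b)\big)_{j,l\in\Z},\qquad \|P\|=\esup_x\|P(x)\|_{\ell^2\to\ell^2}.$$
Let $\M$ be the set of families with $\|P\|<\infty$. The formula $Pf(x)=\sum_kP_k(x)f(x-k/b)$
identifies $\M$ isometrically with the $C^*$-algebra of bounded operators on $L^2(\R)$ that commute
with $E_b$ and $T_a$. Products and adjoints are those of the matrices $P(x)$. Explicitly,
\begin{equation}\label{prod}
(PQ)_k(x)=\sum_{l\in\Z}P_l(x)\,Q_{k-l}(x-l/b).
\end{equation}
A bounded $a$-periodic function, such as $\chi_U$, is regarded as a diagonal element of $\M$.
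We shall use the characterization of Ron and Shen \cite{RS}; see also \cite{CCJ}.

\head{Theorem 1.2}{\it $\sys$ is a Bessel sequence if and only if $H=(H_k)\in\M$, and then
$S=b^{-1}H$. In that case $b\Bo=\|H\|$, and $b\Ao$ is the minimum of the spectrum of $H$ on
$L^2(U)$.}\par\medskip

Theorem 1.2 is exact, but it asks for the spectra of a continuum of infinite matrices. Theorem 1.1
asks only for scalar inequalities, but it is far from necessary. Our aim is a scalar condition that
is exact. Put
$$r_P(x)=\sum_{k\in\Z}|P_k(x)|,\qquad \|P\|_1=\esup_x r_P(x),\qquad
t_N(P)=\esup_x\sum_{|k|>N}|P_k(x)|.$$
By (\ref{prod}), the norm $\|\cdot\|_1$ is submultiplicative and
\begin{equation}\label{tail}
t_{2N}(PQ)\le t_N(P)\|Q\|_1+\|P\|_1\,t_N(Q).
\end{equation}
The rows of $P(x)$ have $\ell^2$-norm at most $\|P\|$, so
\begin{equation}\label{split}
\|P\|_1\le\sqrt{2N+1}\,\|P\|+t_N(P).
\end{equation}

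The CC-condition says that $\|H\|_1<\infty$. If also $t_N(H)\to0$, then $g$ satisfies the
{\it uniform CC-condition}. Casazza, Christensen and Janssen proved that for rational $ab$ the
uniform CC-condition passes from the window of a frame for $L^2(\R)$ to the {\it canonical dual
window} $S^{-1}g$ \cite[Theorem 4.14]{CCJ}. Casazza asked whether the CC-condition always passes to
$S^{-1}g$ \cite[Problem 5.22]{C}.

These questions are related to Wiener's lemma for infinite matrices. That lemma is available when
$\sum_k\|H_k\|_\infty<\infty$; see \cite{KO}. For conditions on row sums it was proved by
Gr\"ochenig and Leinert \cite{GL} and by Sun \cite{Su}, with weights that force
$t_N=O(N^{-\delta})$ for some $\delta>0$. The recent extension \cite{KB} keeps this growth
assumption. Tessera \cite{T} showed that the lemma fails if no weight is present. We shall see that
the dividing line is
\begin{equation}\label{L}
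\sum_{N\ge2}\frac{\log^+(1/t_N)}{N\log^2N}=\infty ,
\end{equation}
where $\log^+(1/0)=\infty$. Condition (\ref{L}) holds for $t_N=N^{-1/\log\log N}$ and fails for
$t_N=N^{-1/(\log\log N)^2}$. Given $\gamma>0$, let $N_s=\lfloor e^{\gamma2^s}\rfloor$. For large
$s$, the sum of $1/(N\log^2N)$ over $N_s<N\le N_{s+1}$ is comparable to $2^{-s}$. Hence, for a
nonincreasing sequence, (\ref{L}) is equivalent to
\begin{equation}\label{L2}
\sum_{s\ge0}2^{-s}\log^+(1/t_{N_s})=\infty .
\end{equation}

The following consequence of Theorem 1.2 will supply our examples. Let $\chi=\chi_{[0,a)}$.

\head{Corollary 1.3}{\it If $H^g\in\M$ and $P\in\M$, then $H^{Pg}=PH^gP^*$. In particular:

(i) If $ab\le1$, then $H^{P\chi}=PP^*$.

(ii) If $\sys$ is a frame for $L^2(U)$, then $H^{S^{-1}g}=b^2H^{-1}$, the inverses being taken on
$L^2(U)$.}

\head{Proof} Since $P$ commutes with every $E_{mb}T_{na}$, the window $Pg$ has frame operator
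$PSP^*$. For (i), note that $H^\chi=I$ when $a\le1/b$. For (ii), take $P=bH^{-1}$.\qed

\section{The results.}

We begin with the main theorem. Its Bessel assumption is necessary for the frame property. It
follows from (\ref{cc}), in which case one may take $c=\|H\|_1$.

\head{Theorem 2.1}{\it Let $\sys$ be a Bessel sequence. Fix $c\ge\|H\|$, put $K=c\chi_U-H$, and
define
\begin{align}
A&:=\einf_{x\in U}\ \sup_{n\ge1}\Big[c-\Big(\sum_{k\in\Z}|(K^n)_k(x)|\Big)^{1/n}\Big],\label{A}\\
B&:=\esup_{x\in\R}\ \inf_{n\ge1}\Big(\sum_{k\in\Z}|(H^n)_k(x)|\Big)^{1/n}.\label{B}
\end{align}

(i) We have $A/b\le\Ao$ and $\Bo\le B/b$. In particular, if $A>0$, then $\sys$ is a frame for
$L^2(U)$.

(ii) Assume one of the following:
\begin{itemize}
\item[(a)] $ab$ is rational and $\sum_k|H_k(x)|<\infty$ for a.e.\ $x$;
\item[(b)] $a,b$ are arbitrary and the tails $t_N=t_N(H)$ satisfy (\ref{L}).
\end{itemize}
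Then $\Ao=A/b$ and $\Bo=B/b$. In particular, $\sys$ is a frame for $L^2(U)$ if and only if $A>0$.}

\head{Proof} For $P\in\M$ put $\varrho(P)=\esup_x\inf_n r_{P^n}(x)^{1/n}$. Since $r_{K^n}$ vanishes
outside $U$, we have $A=c-\varrho(K)$ and $B=\varrho(H)$. Since $K\ge0$, Theorem 1.2 gives
$b\Ao=c-\|K\|$ and $b\Bo=\|H\|$. So we have to compare $\varrho(P)$ with $\|P\|$ for $P=H$ and
$P=K$.

\step{Step 1: $\|P\|\le\varrho(P)$ for every self-adjoint $P\in\M$}
Let $\lambda>\rho>\varrho(P)$. For a.e.\ $x$, the matrix $M=P(x)$ is bounded and self-adjoint, and
for each $j\in\Z$ there is an $n=n(j)\ge1$ with
$$\|M^ne_j\|_{\ell^1}=r_{P^n}(x-j/b)\le\rho^n .$$
Here $(e_j)$ is the standard basis of $\ell^2(\Z)$. Let $Q$ be the spectral projection of $M$ for
$\{t:|t|\ge\lambda\}$, and let $\kappa=\sup_j\|Qe_j\|\le1$. Expanding $M^ne_j$ in the standard
basis, we get
$$\lambda^n\|Qe_j\|\le\|M^nQe_j\|=\|QM^ne_j\|\le\kappa\|M^ne_j\|_{\ell^1}\le\kappa\rho^n .$$
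Thus $\|Qe_j\|\le(\rho/\lambda)\kappa$ for all $j$, whatever the value of $n(j)$. This forces
$\kappa=0$. Hence $Q=0$ and $\|M\|\le\lambda$, which proves (i).

\step{Step 2: case (a)}
Let $ab=p/q$ with $p,q$ positive integers, and let $P$ be $H$ or $K$. Since $p/b=qa$, we have
$P(x)_{j+p,l+p}=P(x)_{jl}$. So for a.e.\ $x$ the matrix $P(x)$ acts as convolution by an absolutely
summable sequence of $p\times p$ blocks. By the classical Wiener lemma and Cramer's rule, such a
sequence is invertible in the convolution algebra $\ell^1(\Z,\mathbb C^{p\times p})$ as soon as it
is invertible on $\ell^2$. Its spectral radius in that algebra is therefore at most $\|P(x)\|$. The
spectral radius formula gives $\limsup_n r_{P^n}(x)^{1/n}\le\|P(x)\|$, and so $\varrho(P)\le\|P\|$.

\step{Step 3: case (b)}
We have $t_N(K)=t_N(H)$. It is therefore enough to show that every $P\in\M$ whose tails satisfy
(\ref{L}) obeys
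\begin{equation}\label{rad}
\lim_{n\to\infty}\|P^n\|_1^{1/n}=\inf_{n\ge1}\|P^n\|_1^{1/n}\le\|P\|.
\end{equation}
Comparing spectral radii is the usual approach to Wiener's lemma, cf.\ \cite{GL,Su}. Here we keep
track of what is gained at each squaring.

Condition (\ref{L}) forces $t_N(P)\to0$, so $\|P\|_1<\infty$ by (\ref{split}). The equality in
(\ref{rad}) follows from submultiplicativity. Suppose that the inequality fails. Multiplying $P$ by
a positive constant does not affect (\ref{L}). So we may assume that $\inf_n\|P^n\|_1^{1/n}=1$ and
$\|P\|\le e^{-\gamma}$ for some $\gamma>0$. Put
$$u_s=\log\|P^{2^s}\|_1\ge0,\qquad \Sigma_0=0,\qquad \Sigma_s=u_0+\dots+u_{s-1}.$$
By (\ref{tail}) and induction on $s$,
$$t_{2^sN}(P^{2^s})\le2^se^{\Sigma_s}\,t_N(P)\qquad\mbox{for all }N.$$
Take $N=N_s=\lfloor e^{\gamma2^s}\rfloor$. Then (\ref{split}) gives
$$e^{u_s}\le\sqrt{2^{s+1}N_s+1}\;e^{-\gamma2^s}+2^se^{\Sigma_s}\,t_{N_s}(P).$$
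For large $s$ the first term on the right is at most $\frac12\le\frac12e^{u_s}$. Hence
$e^{u_s}\le2^{s+1}e^{\Sigma_s}t_{N_s}(P)$, and in particular $t_{N_s}(P)>0$. Since
$\Sigma_{s+1}=\Sigma_s+u_s$, we obtain for all large $s$
$$\frac{\Sigma_{s+1}}{2^{s+1}}\le\frac{\Sigma_s}{2^s}+\frac{(s+1)\log2}{2^{s+1}}
-\frac{\log(1/t_{N_s}(P))}{2^{s+1}} .$$
Summing over $s$ and using (\ref{L2}), we find that $2^{-s}\Sigma_s\to-\infty$. This contradicts
$\Sigma_s\ge0$.\qed

For $x\in U$ we have $c-r_K(x)=G(x)-\sum_{k\ne0}|H_k(x)|$. Thus Theorem 1.1 is what remains of part
(i) when only $n=1$ is allowed. To verify $A>0$, it is enough to find one $\rho<c$ and, for a.e.\
$x\in[0,a]$, one exponent $n$ with $r_{K^n}(x)\le\rho^n$. Case (b) applies on every lattice as soon
as $|g(x)|\le C(1+|x|)^{-1-\delta}$ for some $\delta>0$, because then $t_N(H)=O(N^{-\delta})$.

\head{Example} Let $ab\le1$ and $g=3\chi+T_{1/b}\chi+T_{2/b}\chi$. Then $G=11$, $H_{\pm1}=4$,
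$H_{\pm2}=3$, and the other $H_k$ vanish. The bracket in (\ref{dom}) equals $-3$, so Theorem 1.1
does not apply. Take $c=25$. For $|k|=0,1,2,3,4$ we find $(K^2)_k=246,\,-88,\,-68,\,24,\,9$. Hence
$r_{K^2}=624<25^2$, and the exponent $n=2$ already shows that $\sys$ is a frame for $L^2(\R)$.
\par\medskip

One could also try to improve Theorem 1.1 by estimating the $|H_k|$ more carefully, for instance
with a weighted Schur test. The next result shows that Theorem 2.1 contains every lower bound that
can be reached in this way. Call $h\in L^2(\R)$ {\it similar} to $g$ if $|H^h_k|=|H^g_k|$ a.e.\ for
all $k$.

\head{Proposition 2.2}{\it Suppose that every window similar to $g$ generates a frame for $L^2(U)$.
Then the number $A$ in (\ref{A}) is positive. Moreover, one of these frames has optimal lower bound
at most $A/b$.}

\head{Proof} By assumption $H$ is bounded and invertible on $L^2(U)$. Suppose that $P\in\M$, $P\ge0$
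and $|P_k|=|H_k|$ for all $k$. By Corollary 1.3, the window $h=P^{1/2}H^{-1/2}g$ satisfies $H^h=P$.
It is similar to $g$, so $P$ is invertible on $L^2(U)$.

Put $C_0=G$ and $C_k=-|H_k|$ for $k\ne0$. Fix $N$. For $1\le k\le N$, move the argument of
$H_k(x)$, taken in $[0,2\pi)$, linearly to $\pi$, and change $H_{-k}$ so as to keep
self-adjointness. This is a norm continuous path in $\M$ along which all moduli are fixed. The
minimum of the spectrum on $L^2(U)$ varies continuously and is positive at the start. By the first
paragraph it is never zero. So the family obtained from $H$ by replacing $H_k$ with $C_k$ for
$|k|\le N$ is positive. Letting $N\to\infty$, we see that for a.e.\ $x$ the matrix $C(x)$ is
positive semidefinite on finitely supported vectors.

The family $W=G-C$ has nonnegative entries. For such vectors $v$ we therefore have
$|\langle W(x)v,v\rangle|\le\langle W(x)|v|,|v|\rangle\le c\|v\|^2$. It follows that $C\in\M$ and
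$C\ge0$. Thus $C=H^h$ for a window $h$ similar to $g$. Let $A'/b>0$ be its optimal lower bound.

The family $R=c\chi_U-C$ has the entries $R_k=|K_k|\ge0$ and satisfies $R\le c-A'$. Hence
$\|R\|\le c-A'$ and $r_{K^n}\le r_{R^n}$. Apply the quadratic form of $R^n(x)$ to the indicator
function of $\{1,\dots,L\}$ and integrate over a period. This gives
$$\sum_{|k|<L}\Big(1-\frac{|k|}L\Big)\int_0^a(R^n)_k(x)\,dx\le a\|R\|^n .$$
Letting $L\to\infty$, we get $\int_0^ar_{K^n}\le a\|R\|^n$. So for every $\rho>\|R\|$ the series
$\sum_n\rho^{-n}r_{K^n}(x)$ converges a.e. Therefore $\varrho(K)\le c-A'$, that is, $A\ge A'$.\qed

In the example above, $C(x)$ has the symbol $11-8\cos\xi-6\cos2\xi$ and is not positive
semidefinite. By the proof just given, no criterion that depends only on the $|H_k|$ applies to that
window.

We turn to the canonical dual window.

\head{Corollary 2.3}{\it Let $\sys$ be a frame for $L^2(U)$ whose tails $t_N(H)$ satisfy (\ref{L}).
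Then $\|K^n\|_1<c^n$ for all large $n$, and $S^{-1}g$ satisfies the uniform CC-condition.}

\head{Proof} Since $\|K\|<c$, the first claim follows from (\ref{rad}). For the same reason, the
series $H^{-1}=\sum_{n\ge0}c^{-n-1}K^n\chi_U$ converges absolutely in $\|\cdot\|_1$. By
(\ref{tail}), the tails of each term tend to zero, and hence so do those of $H^{-1}$. Now apply
Corollary 1.3(ii).\qed

For rational $ab$, Theorem 2.1 is exact under the CC-condition alone. It is natural to expect the
same for irrational $ab$. We now show that this is false, and that (\ref{L}) cannot be replaced by
any weaker bound on the tails.

\head{Theorem 2.4}{\it Let $ab<1$ be irrational and let $\varepsilon>0$. Let $(\tau_N)_{N\ge1}$ be a
nonincreasing sequence of positive numbers with
$$\sum_{N\ge2}\frac{\log^+(1/\tau_N)}{N\log^2N}<\infty .$$
Then there is a $g\in L^2(\R)$ such that:

(i) $\sys$ is a frame for $L^2(\R)$, and $\Bo/\Ao\le1+\varepsilon$;

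(ii) $g$ satisfies the uniform CC-condition, and $t_N(H)\le\tau_N$ for all $N\ge1$;

(iii) the number $A$ in (\ref{A}) satisfies $A\le0$ for every $c\ge\|H\|$;

(iv) $S^{-1}g$ does not satisfy the CC-condition.}\par\medskip

We shall place a lamplighter graph inside the orbits of the rotation by $1/b$. That the $\ell^1$
and $\ell^2$ spectra can differ on amenable groups of exponential growth goes back to Jenkins
\cite{J}. The nested cells below are modelled on the F\o lner tilings with which Delabie, Koivisto,
Le Ma\^itre and Tessera \cite{DKLT} construct an orbit equivalence between $\Z$ and a lamplighter
group.

\head{Proof} Replacing $\tau_N$ by $\min(\tau_N,1/\log(N+2))$, we may assume that
$1\ge\tau_N\to0$. It is enough to obtain $t_N(H)=O(\tau_N)$, since $g$ can be multiplied by a small
constant.

Let $X=\R/a\Z$ carry normalized Lebesgue measure, and let $\theta x=x-1/b$. Each orbit of $\theta$
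is a copy of $\Z$. We describe $P\in\M$ by its matrix on each orbit, writing
$P(x,\theta^kx)=P_k(x)$. Fix an integer $d\ge10$ and put $D=\{0,\dots,d-1\}$.

\step{Step 1: nested cells}
For $s\ge0$, let $\Omega_s$ be the set of pairs $(j,y)$ with $0\le j<2^s$ and
$y=(y_0,\dots,y_{2^s-1})\in D^{2^s}$. Let $\Omega_{-1}$ be a single point. Put
$$n_s=|\Omega_s|,\qquad L_s=n_s^2,\qquad m_s=n_s/n_{s-1}.$$
Thus $n_s=2^sd^{2^s}$ for $s\ge0$, while $m_0=d$ and $m_s=2d^{2^{s-1}}$ for $s\ge1$. The set
$\Omega_s$ is a disjoint union of $m_s$ copies of $\Omega_{s-1}$. For $s\ge1$, a copy is specified
by the half of $\{0,\dots,2^s-1\}$ that contains $j$, together with the values of $y$ on the other
half.

We construct {\it $s$-cells} inductively. Each will lie in an orbit segment of $L_s$ points and
will be labelled bijectively by $\Omega_s$. The $(-1)$-cells are the points of $X$. At stage
$s\ge0$, Rokhlin's lemma provides a measurable set $Z$ such that
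$Z,\theta Z,\dots,\theta^{L_s-1}Z$ are disjoint and cover $X$ up to measure $1/m_s$. We call the
sets $\{z,\theta z,\dots,\theta^{L_s-1}z\}$, $z\in Z$, columns.

Discard every $(s-1)$-cell that is not contained in a column. In each column, order the remaining
$(s-1)$-cells by their first points, group them $m_s$ at a time, and discard those left over. Each
group is an $s$-cell. We label it by matching its members, in order, with the $m_s$ copies of
$\Omega_{s-1}$ in $\Omega_s$. These operations are measurable.

A point discarded at stage $s$ lies outside the columns, or among the first or last $L_{s-1}$ points
of a column, or in a leftover cell. So the measure discarded at this stage is at most
$$\frac1{m_s}+\frac{2L_{s-1}}{L_s}+\frac{n_s}{L_s}\le\frac4{m_s}.$$
Since $\sum_s4/m_s\le4/d+2/(d-1)<1$, the set $Y$ of points that are never discarded has positive
measure. Cells are discarded whole, so $Y$ is a union of $s$-cells for each $s$.

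For $x\in Y$, let $j_s(x)$ be the first component of the label of $x$ in its $s$-cell. Then
$j_{s+1}(x)\equiv j_s(x)\pmod{2^s}$, so these numbers define a $2$-adic integer $j(x)$. All labels
in $\Omega_s$ occupy the same measure in $Y$, because passing from one label to another within the
cells is piecewise a rotation. Hence $j(x)$ is Haar distributed with respect to normalized measure
on $Y$. We remove from $Y$ the null set where $j(x)\in\Z$, which is a union of $s$-cells for each
$s$. The intervals $[-j_s(x),2^s-j_s(x))$ then increase to the whole line.

Let $[x]$ be the union of the cells containing $x$. In the $s$-cell of $x$, shift all positions by
$-j_s(x)$. The shifted labellings are compatible with each other. They identify $[x]$ with the set
of pairs $(l,y)$, where $l\in\Z$ and $y\in D^{\Z}$ differs from a fixed sequence $y(x)$ in finitely
many places. The point $x$ itself is $(0,y(x))$.

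\step{Step 2: the window}
We have $L_s\le e^{\gamma2^s}$ with $\gamma=2\log(2d)$. By the equivalence of (\ref{L}) and
(\ref{L2}), it follows that $\sum_s2^{-s}\log(1/\tau_{L_s})<\infty$. Put $\alpha_s=2$ for
$1\le s\le s_0$ and $\alpha_s=\tau_{L_s}$ for $s>s_0$, where $s_0$ is so large that
\begin{equation}\label{mean}
\sum_{s\ge1}2^{-s}\log\alpha_s>0 .
\end{equation}
For a $2$-adic integer $j\ne-1$, let $\sigma(j)$ be the least $s\ge1$ such that $2^s$ does not
divide $j+1$. The set where $\sigma=s$ has Haar measure $2^{-s}$.

Suppose that $x,x'\in Y$ lie in one $s$-cell, with labels $(j,y)$ and $(j+1,y')$, and that
$y'_q=y_q$ for all $q\ne j$. In this case put
$$T(x,x')=\frac{\alpha_{\sigma(j)}}d\,e^{2\pi iy_jy'_j/d}.$$
This value does not depend on $s$, and $x,x'$ already lie in one $\sigma(j)$-cell. All other entries
of $T$ are zero.

Let $F=(d^{-1}e^{2\pi iyz/d})_{y,z\in D}$, and let $F_l$ denote $F$ acting on the coordinate $y_l$.
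For a function $v$ on $[x]$, write $v_l=v(l,\cdot)$. Then
\begin{equation}\label{shift}
(Tv)_l=\beta_lF_lv_{l+1},\qquad\mbox{where }\beta_l=\alpha_{\sigma(j(x)+l)}\le2 .
\end{equation}
Since $\sqrt d\,F$ is unitary, $\|T\|\le2/\sqrt d$ and $T^*T$ is diagonal. Each nonzero row or
column of $T$ has $d$ nonzero entries. For a single $s$, they all have modulus $\alpha_s/d$ and lie
at distance less than $L_s$ from the diagonal. Therefore $\|T\|_1,\|T^*\|_1\le2$, and
$$t_N(T),\ t_N(T^*)\le\sup\{\alpha_s:L_s>N\}\le\tau_N\qquad\mbox{for }N\ge L_{s_0}.$$

Define $g=(I-T)^*\chi$. By Corollary 1.3,
$$H=(I-T)^*(I-T)=I+T^*T-T-T^* .$$
Hence $\|H\|_1<\infty$ and $t_N(H)=O(\tau_N)$. Also $(1-2/\sqrt d)^2\le H\le(1+2/\sqrt d)^2$. This
proves (i) and (ii) when $d$ is large.

\step{Step 3: a bounded null vector}
The map $j\mapsto j+1$ is ergodic on the $2$-adic integers. By (\ref{mean}) and Birkhoff's theorem,
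$\beta_0\cdots\beta_{l-1}\to\infty$ as $l\to\infty$ for a.e.\ $x\in Y$. Fix such an $x$. Let $v_0$
be the indicator function of $\{y(x)\}$, and for $l\ge1$ put
$$v_l=(\beta_0\cdots\beta_{l-1})^{-1}F_{l-1}^{-1}\cdots F_0^{-1}v_0,\qquad
v_{-l}=\beta_{-l}\cdots\beta_{-1}\,F_{-l}\cdots F_{-1}v_0 .$$
Extend $v$ by zero to the rest of the orbit. By (\ref{shift}), $Tv=v$. All rows and columns of $T$
are finitely supported, so $Hv=0$.

The entries of $F^{-1}$ have modulus $1$, and those of $F$ have modulus $1/d$. The factors in each
product above act on different coordinates. Therefore
$$\sup|v_l|=(\beta_0\cdots\beta_{l-1})^{-1},\qquad \sup|v_{-l}|\le(2/d)^l .$$
So $v$ is bounded and nonzero.

\step{Step 4: conclusion}
We have $K^nv=c^nv$ for all $n$. Let $0<\eta<1$. At a point $x'$ of the orbit where
$|v(x')|\ge(1-\eta)\sup|v|$, it follows that
$$r_{K^n}(x')\ge(1-\eta)c^n\ge(1-\eta)^nc^n\qquad\mbox{for all }n\ge1 .$$
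The set of points satisfying these inequalities meets the orbit of a.e.\ $x\in Y$, so it has
positive measure. Hence $A\le\eta c$, which proves (iii).

If $\|H^{-1}\|_1$ were finite, then absolute convergence would give
$v=(H^{-1}H)v=H^{-1}(Hv)=0$ for a.e.\ $x\in Y$. So (iv) follows from Corollary 1.3(ii).\qed

Theorem 2.4 answers Casazza's question in the negative. Together with \cite[Theorem 4.14]{CCJ}, it
shows that for $ab\le1$ the uniform CC-condition passes to the canonical dual of every frame if and
only if $ab$ is rational. For the CC-condition itself, the answer is negative on the rational
lattices too.

\head{Example} Let $ab=p/q\le1$. For a function $f$ on the circle, write
$\|f\|_W=\sum_k|\hat f(k)|$. By a theorem of Stafney \cite{St} (see also \cite{N}), there are
functions $f_1,f_2,\dots$ with
$$|f_m|\ge1,\qquad \sup_m\|f_m\|_W<\infty,\qquad \|1/f_m\|_W\to\infty .$$
Partition $\R$ into $(a/p)$-periodic sets $Z_1,Z_2,\dots$ of positive measure. These sets are
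invariant under translation by $1/b=qa/p$. Put $P_k(x)=\hat f_m(k)$ for $x\in Z_m$, and let
$g=P\chi$. On $Z_m$, the $H_k$ are the Fourier coefficients of $|f_m|^2$. Thus $\sys$ is a frame
for $L^2(\R)$, and $g$ satisfies the CC-condition. However,
$$\|H^{-1}\|_1=\sup_m\big\||f_m|^{-2}\big\|_W\ge\sup_m\frac{\|1/f_m\|_W}{\|f_m\|_W}=\infty,$$
so $S^{-1}g$ does not satisfy the CC-condition.

In this example $A>0$ by Theorem 2.1(ii). Yet no single $n$ satisfies $\|K^n\|_1<c^n$, since
otherwise the Neumann series for $H^{-1}$ would converge in $\|\cdot\|_1$. So it is essential that
the exponent in (\ref{A}) may depend on $x$.\par\medskip

When neither (a) nor (b) holds, the optimal bounds can still be found from row sums if we first take
Fej\'er means. Put $P^{[N]}_k=\max(0,1-|k|/N)P_k$. The only assumption below is that $G$ is bounded,
which is necessary for the frame property.

\head{Proposition 2.5}{\it Suppose that $G\in L^\infty$. Then
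$$b\Bo=\lim_{N\to\infty}\big\|(H^{[N]})^N\big\|_1^{1/N}\in(0,\infty].$$
If this limit is finite and $c,K$ are as in Theorem 2.1, then
$$b\Ao=\lim_{N\to\infty}A_N,\qquad\mbox{where }A_N=c-\big\|(K^{[N]})^N\big\|_1^{1/N}.$$
Moreover, $b\Ao\ge A_N-\|H-H^{[N]}\|_1$ for every $N$. Under the uniform CC-condition, $\sys$ is a
frame for $L^2(U)$ if and only if $A_N>\|H-H^{[N]}\|_1$ for some $N$.}

\head{Proof} Let $P$ be $H$ or $K$. There are $N$ partitions of $\Z$ into intervals of length $N$,
and $P^{[N]}(x)$ is the average of the corresponding block diagonal parts of $P(x)$. So
$\|P^{[N]}\|\le\|P\|$. Since $P^{[N]}(x)\to P(x)$ entrywise, it follows that $\|P^{[N]}\|\to\|P\|$,
also when $\|P\|=\infty$.

The family $Q=P^{[N]}$ is self-adjoint. It belongs to $\M$ because $|H_k|\le\|G\|_\infty$, and
$(Q^N)_k=0$ for $|k|>N^2$. By Step 1 of the proof of Theorem 2.1 and by (\ref{split}),
$$\|Q\|\le\|Q^N\|_1^{1/N}\le(2N^2+1)^{1/(2N)}\|Q\| .$$
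This gives both limits. Next,
$$\|K\|\le\|K^{[N]}\|+\|H-H^{[N]}\|\le c-A_N+\|H-H^{[N]}\|_1,$$
which is the stated inequality. Finally, $\|H-H^{[N]}\|_1\le\frac LN\|H\|_1+t_L(H)$ for every $L$.
So this error tends to zero under the uniform CC-condition.\qed

Without the uniform CC-condition the error need not tend to zero. Proposition 2.5 then gives the
optimal bounds only as limits.

\head{Remark} Step 3 of the proof of Theorem 2.1 does not use periodicity. It applies to a single
matrix on $\Z$, with suprema over the rows in place of essential suprema over $x$. We can therefore
say exactly which weights exclude the phenomenon found by Tessera \cite{T}.

\head{Theorem 2.6}{\it For a nondecreasing function $w:\{0,1,2,\dots\}\to[1,\infty)$, the following
are equivalent:

(i) $\displaystyle\sum_{N\ge2}\frac{\log w(N)}{N\log^2N}=\infty$.

(ii) Whenever a matrix $P$ is invertible on $\ell^2(\Z)$ and
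$$\sup_j\sum_l\big(|P_{jl}|+|P_{lj}|\big)\,w(|j-l|)<\infty,$$
its inverse is bounded on $\ell^1(\Z)$ and on $\ell^\infty(\Z)$.}

\head{Proof} Assume (i), and let $M=P^*P$. By (\ref{tail}), $t_{2N}(M)=O(1/w(N))$. So the tails of
$M$ satisfy (\ref{L}). As in Corollary 2.3, the self-adjoint matrix $M^{-1}$ has bounded row sums,
and hence bounded column sums. The same then holds for $P^{-1}=M^{-1}P^*$.

If (i) fails, carry out the construction in Theorem 2.4 with $\tau_N=1/w(N)$. Let $P$ be the matrix
of $I-T$ on the orbit of a typical point of $Y$. It is invertible on $\ell^2$, and its weighted row
and column sums are at most $w(0)+\sup_s\alpha_sw(L_s)<\infty$. But $P$ annihilates a nonzero bounded
vector, so $P^{-1}$ cannot have bounded row sums.\qed

\end{document}
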